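# Lifetime and symmetry breaking of demixed states in multi-component Rydberg gases at arbitrary dephasing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study lattices of atoms driven to several Rydberg levels, with unlike excitations repelling more strongly than like ones. Metastable single-component domains have been found in simulations of short chains at strong dephasing. We prove that this metastability is a property of the full quantum master equation, in any dimension, for any number of components, and at any ratio of the dephasing rate $\gamma$ to the Rabi frequency $\Omega$. For inter-level interaction $U$, the mixing of the components takes a time bounded above and below by multiples of $U^2/\gamma\Omega^2$, with constants independent of the system size. A single-component phase stays in partial equilibrium up to this scale. It also retains its component for a time that diverges with $U$, even in the thermodynamic limit. At strong dephasing the domains do not coarsen, which gives exponentially many metastable patterns.

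## Introduction

Laser-driven Rydberg gases subject to noise relax in ways that resemble glassy matter. Strong dephasing turns the Rydberg blockade into a kinetic constraint on a classical stochastic process [1,2], and this constraint has been seen in experiments [3].

Gutiérrez, Garrahan and Lesanovsky extended this description to *multi-component* gases [4]. They simulated their rate equations on a ring of 20 atoms and found that non-additive interactions produce long-lived domains. When inter-level interactions dominate, one component fills about half of the sites and excludes the others. They interpreted this as the appearance of symmetry breaking at mesoscopic sizes, and asked whether it survives at moderate or weak dissipation. Their later study of exchange interactions also assumes strong dissipation [5].

Weak dissipation has been examined for *single-component* gases [6–8]. Yan, Leung and Li obtained a relaxation rate close to $\gamma\Omega^2/V^2$, for interaction $V$, from mean-field theory and the diagonalization of up to 13 atoms [7]. Noel and Lesanovsky found compatible scalings in larger arrays with the truncated Wigner approximation [8]. Rigorous leakage bounds for constrained dynamics, such as those of Ref. [9], concern closed systems.

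The soft-matter counterpart of the multi-component gas is the Widom–Rowlinson mixture, in which only unlike particles repel [10]. Its metastability has been analyzed on finite graphs at large fugacity [11]. In the Rydberg gas, however, the stationary state is completely disordered, so any demixing must be kinetic.

In this work we answer the question of Ref. [4] affirmatively and remove the restriction to small systems. We first bound the heating of the gas by the entropy it produces. From this we obtain the order of the lifetime, the metastable state, and symmetry breaking in the thermodynamic limit, all without eliminating the coherences. We then show that the rate equations of Ref. [4] do not coarsen.

The method borrows from trade-offs between currents and entropy production [12], from the entropy method for hydrodynamic limits [13], and from hypocoercivity [14].

## Theory: Heating and entropy production at arbitrary dissipation

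We take the model of Ref. [4] with the symmetric parameters used there. There are $N=L^d$ atoms on a periodic hypercubic lattice, with $L\ge2$. Each has a ground state $|0\rangle$ and $p\ge2$ Rydberg states. The indices $s,s'$ always run over $1,\dots,p$. With $n_a^{(k)}=|a\rangle_k\langle a|$ and $\sigma_{sx}^{(k)}=|s\rangle_k\langle0|+|0\rangle_k\langle s|$, the dynamics is

$$
\partial_t\rho=\mathcal L\rho=-i[H_0+H_1,\rho]-\frac\gamma2\sum_{s,k}\big[n_s^{(k)},[n_s^{(k)},\rho]\big], \tag{1}
$$

$$
H_0=\sum_{k<m}\frac{J\sum_s n_s^{(k)}n_s^{(m)}+U\sum_{s\ne s'}n_s^{(k)}n_{s'}^{(m)}}{|k-m|^\alpha},\qquad H_1=\Omega\sum_{s,k}\sigma_{sx}^{(k)} .
$$

Here $|k-m|$ is the shortest Euclidean distance in lattice units, $J\ge0$, and $U,\Omega,\gamma>0$. The interaction parameters of Ref. [4] are given by $R^\alpha=2J/\gamma$ and $R_c^\alpha=2U/\gamma$.

We assume $\alpha>d$, so that $\zeta=\sum_{m\ne k}|k-m|^{-\alpha}$ is bounded independently of $N$. Throughout, $C$ denotes positive constants that depend only on $p$, $d$ and $\alpha$.

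We measure the mixing of the components by the weighted density of unlike pairs,

$$
x(t)=\langle X\rangle_t,\qquad X=\frac1N\sum_{k<m}\sum_{s\ne s'}\frac{n_s^{(k)}n_{s'}^{(m)}}{|k-m|^\alpha}.
$$

Its nearest-neighbor part is the density of heterogeneous blocks studied in Ref. [4]. In the stationary state $\rho_{\rm st}\propto\mathbb I$ it equals $x_{\rm st}=\zeta p(p-1)/[2(p+1)^2]$. We also define

$$
t_*=\frac{U^2}{\gamma\Omega^2},\qquad \tau=\frac t{t_*},\qquad \varepsilon=\frac{2\sqrt p\,\Omega+\zeta J/2}{U}.
$$

Let $S$ be the von Neumann entropy and $\Delta(t)=[S(t)-S(0)]/N$. We call a Hermitian operator $O$ an *$(s,k)$-coherence* if $nOn=(1-n)O(1-n)=0$ for $n=n_s^{(k)}$. Maintaining a coherence against the noise costs entropy.

**Lemma.** *The entropy is nondecreasing. If each $O_{sk}$ is an $(s,k)$-coherence with $\langle O_{sk}^2\rangle\le c$ throughout $[0,t]$, then*

$$
\int_0^t dt'\sum_{s,k}\langle O_{sk}\rangle_{t'}^2\le\frac{2c}{\gamma}\,N\Delta(t). \tag{2}
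$$

The gas can absorb energy only through coherences, and the Lemma therefore limits how fast unlike pairs can form:

$$
x(t)\le x(0)+\varepsilon+\sqrt{p\,\tau\,\Delta(t)/2}. \tag{3}
$$

Both statements are derived in Appendix A. They hold for every initial state and all parameter values.

## Phenomenology: Rigorous results

We begin with the lifetime. The condition $x(0)=0$ below includes the empty initial state used in experiments.

**Theorem 1 (lifetime).** *Let $x(0)=0$ and $U\ge\max(J,\Omega,\gamma)$. For every $N$ and $t>0$,*

$$
x(t)\le\varepsilon+\sqrt{\tfrac p2\ln(p+1)\,\tau},\qquad
\left|\frac1t\int_0^t x(t')\,dt'-x_{\rm st}\right|\le\frac C{\sqrt\tau}. \tag{4}
$$

*In particular, if $\varepsilon\le x_{\rm st}/4$, the first time $t_{1/2}$ at which $x=x_{\rm st}/2$ satisfies*

$$
\frac{x_{\rm st}^2}{8p\ln(p+1)}\,\frac{U^2}{\gamma\Omega^2}\;\le\; t_{1/2}\;\le\; C\,\frac{U^2}{\gamma\Omega^2}. \tag{5}
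$$

The proof is in Appendix A. In this regime, weaker dephasing lengthens the lifetime. For the parameters simulated in Ref. [4] ($d=1$, $p=2$, $\alpha=6$, $R=2$, $R_c=8$), the first bound reads

$$
x(t)\le2.5\times10^{-4}+2.2\times10^{-5}\,\Omega/\gamma+1.05\sqrt\tau ,
$$

whereas $x_{\rm st}\approx0.23$.

The proof applies equally with $U$ and $J$ exchanged and with $X$ counting like pairs, for which $x_{\rm st}=\zeta p/[2(p+1)^2]$. In the opposite non-additive regime, $J\gg U$, like pairs therefore need a time of order $J^2/\gamma\Omega^2$ to build up. This version includes $p=1$, where it establishes the time scale reported in Refs. [7,8] for the pair density at all system sizes.

We next identify the state that a mesoscopic gas reaches. Let $\Pi$ project on the configurations that contain at most one Rydberg component.

**Theorem 2 (formation).** *Fix $N,\Omega,\gamma,J$ and an initial state with $x(0)=0$. If $U\to\infty$ and $t\to\infty$ with $\tau\to0$, then $\rho(t)\to\Pi/\mathrm{Tr}\,\Pi$ in trace norm.*

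The proof is in Appendix B. For $p=2$, the order parameter $P_+=N^{-1}\sum_k(n_1^{(k)}-n_2^{(k)})$ then takes each value $j/N$, with $-N\le j\le N$, with probability

$$
\frac{1}{2^{N+1}-1}\binom N{|j|}.
$$

This is a bimodal distribution with peaks at $\pm1/2$, as seen in Ref. [4]. It is the same for every $\Omega/\gamma$.

To treat large systems, we start from one of the $p$ single-component phases,

$$
\rho_1=\bigotimes_k\tfrac12\big(n_0^{(k)}+n_1^{(k)}\big).
$$

This is the stationary state obtained by driving only the first transition. At $t=0$ all lasers are switched on, so that the dynamics treats all components equally.

**Theorem 3 (partial equilibrium and symmetry breaking).** *Let $\rho(0)=\rho_1$, and set*

$$
\delta=\tau+\varepsilon+1/N,\qquad \tilde\delta=\delta\,[\ln(1/\delta)]^{2\alpha+2}.
$$

*There is a $\delta_0>0$, depending only on $p,d,\alpha$, such that the following hold at time $t$ whenever $\delta\le\delta_0$.*

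*(a) Let $B$ be any set of $b$ sites with diameter $\ell$. It contains two different components with probability at most $Cb\ell^\alpha\tilde\delta$. The pattern of excited sites in $B$ is within total variation distance $C(b\tilde\delta)^{1/2}$ of the uniform distribution.*

*(b) The density of the other components obeys*

$$
\sum_{s\ne1}\langle n_s^{(k)}\rangle_t\le C\tilde\delta\,\Big(1+\Omega\sqrt{t/\gamma}\Big). \tag{6}
$$

The proof is in Appendix C. Part (a) says that, for small $\varepsilon$, every fixed region of a large lattice looks like a half-filled single-component gas for all $t\ll t_*$. By Theorem 1, this time scale is optimal.

Part (b) says that the component is the initial one. Fix $\Omega,\gamma,J$ and let $U\to\infty$. Then $\langle P_+\rangle\to1/2$ for

$$
t\ll U^{4/3}/(\ln U)^{4(\alpha+1)/3},
$$

uniformly over all $N\ge U/\gamma$. The symmetry breaking thus persists when the thermodynamic limit is taken first.

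At strong dissipation we can also treat arbitrary domain patterns. In the rate equations of Ref. [4], atom $k$ jumps between $|0\rangle$ and $|s\rangle$, in either direction, at the rate

$$
c_s^{(k)}=\frac{\gamma\Omega^2}{\gamma^2/4+(\mathcal V_s^k)^2},\qquad
\mathcal V_s^k=\sum_{m\ne k}\frac{Jn_s^{(m)}+U\sum_{s'\ne s}n_{s'}^{(m)}}{|k-m|^\alpha}. \tag{7}
$$

**Theorem 4 (absence of coarsening).** *Consider the process (7) with $R_c\ge2$. Put $K=(2^\alpha+\zeta R^\alpha)^2$ and $\nu=1/(2K+1)$. Let $B$ be a set of $b\ge(4\alpha/\nu)\log_2R_c$ sites with diameter $\ell$.*

*Suppose that $B$ initially contains at least $\nu b$ excitations, all of component $s$. Let $T$ be the first time at which $B$ contains another component, or at most $\nu b/2$ excitations of component $s$. For every initial configuration outside $B$,*

$$
\mathrm{Prob}(T\le t)\le R_c^{-2\alpha}+p\,b\,(2\ell)^{2\alpha}\,\tau. \tag{8}
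$$

The proof is in Appendix D. At fixed $R$ and large $R_c$, a cube with volume of order $\ln R_c$ therefore keeps its component for

$$
t\ll t_*/(\ln R_c)^{1+2\alpha/d},
$$

even if another component surrounds it.

If the lattice is tiled with such cubes and each is populated with any one component, the expected fraction of cubes that change tends to zero in this window. There are thus $p^{N/b}$ metastable patterns, including the $p$ uniform phases. The window is optimal up to the logarithm. Indeed, for $U\ge\max(J,\gamma)$ all rates (7) are at least $1/(Ct_*)$, so comparison with independent atoms bounds the relaxation time by $Ct_*$.

The mechanism is the smoothness of the power law. A dense domain cannot be entered quickly, so it would first have to be emptied. A nearby foreign excitation freezes it. Distant foreign excitations slow all its atoms by comparable factors, and a depleted region then refills faster than it empties.

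## Conclusions

The metastability caused by non-additive interactions requires neither strong dephasing nor a small system. Its lifetime is of order $U^2/\gamma\Omega^2$ in the full quantum dynamics, and the partially equilibrated phases are locally stable up to that scale. In the rate equations, domain patterns are frozen for nearly as long.

Two questions remain open. In the quantum dynamics we have proved memory of the initial component only up to times of order $U^{4/3}$, compared with $U^2$ for the rate equations, both up to logarithms. Also, we have proved the formation of dense domains from the empty state only at fixed $N$. For an empty infinite lattice, Theorem 1 controls the unlike pairs but not the domain sizes.

The constants in Theorems 3 and 4 have not been optimized. As in Ref. [4], radiative decay and exchange interactions are omitted.

## Appendix A. Derivation of the heating bound and of the lifetime

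**Proof of the Lemma.** Suppose first that $\rho$ has full rank, with eigenvalues $w_i$. In its eigenbasis, Eq. (1) gives

$$
\dot S=\frac\gamma2\sum_{s,k}I_{sk},\qquad
I_{sk}=\sum_{i,j}\big|(n_s^{(k)})_{ij}\big|^2(w_i-w_j)(\ln w_i-\ln w_j)\ge0 .
$$

Let $O$ be an $(s,k)$-coherence, and write $n=n_s^{(k)}$ and $Y=[n,O]$. Then $[n,Y]=O$ and $Y^\dagger Y=YY^\dagger=O^2$. Hence

$$
\langle O\rangle=\mathrm{Tr}\big([\rho,n]Y\big)=\sum_{i,j}(w_i-w_j)\,n_{ij}Y_{ji}.
$$

The logarithmic mean is at most the arithmetic mean, so

$$
(w_i-w_j)^2\le(w_i-w_j)(\ln w_i-\ln w_j)\,\frac{w_i+w_j}2 .
$$

The Cauchy–Schwarz inequality now gives

$$
\langle O\rangle^2\le I_{sk}\sum_{i,j}\frac{w_i+w_j}2|Y_{ji}|^2=I_{sk}\langle O^2\rangle .
$$

Summing over $s,k$ and integrating proves (2). For a general state, apply this to the full-rank solution $(1-\kappa)\rho(t)+\kappa\rho_{\rm st}$ and let $\kappa\to0$. ∎

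**Proof of Eq. (3).** Let $H=H_0+H_1$. The dissipator annihilates $H_0$ and damps each $\sigma_{sx}^{(k)}$ at the rate $\gamma/2$. Therefore

$$
\partial_t\langle H\rangle=-\frac{\gamma\Omega}2\sum_{s,k}\langle\sigma_{sx}^{(k)}\rangle .
$$

By Cauchy–Schwarz and the Lemma with $c=1$,

$$
|\langle H\rangle_t-\langle H\rangle_0|\le\frac{\gamma\Omega}2\sqrt{pNt}\,\sqrt{\frac{2N\Delta}\gamma}=NU\sqrt{p\tau\Delta/2}.
$$

The operator $H-NUX$ is the sum of $H_1$, whose norm is $N\sqrt p\,\Omega$, and the intra-level interaction, whose spectrum lies in $[0,N\zeta J/2]$. Its expectation can thus change by at most $NU\varepsilon$. This gives (3). ∎

**Proof of Theorem 1.** The first bound in (4) follows from (3) and $\Delta\le\ln(p+1)$. The second is trivial for $\tau<1$, because $X$ is bounded, so we assume $\tau\ge1$.

Fix a displacement $r\ne0$ and a level $a'\in\{0,\dots,p\}$. Put $A=n_{a'}^{(k+r)}$ and $\sigma_{sy}^{(k)}=-i|s\rangle_k\langle0|+i|0\rangle_k\langle s|$. Evaluating the commutators gives

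$$
\mathcal L^\dagger\big(\sigma_{sy}^{(k)}A\big)=2\Omega\big(n_0^{(k)}-n_s^{(k)}\big)A+O_{sk}, \tag{A1}
$$

where

$$
O_{sk}=\Big[\mathcal V_s^k\sigma_{sx}^{(k)}-\frac\gamma2\sigma_{sy}^{(k)}-\Omega\sum_{s'\ne s}\big(|s\rangle_k\langle s'|+|s'\rangle_k\langle s|\big)\Big]A+\sigma_{sy}^{(k)}\,i[H_1,A].
$$

This operator is an $(s,k)$-coherence. Its norm is at most $\zeta U+\gamma/2+2\sqrt p\,\Omega\le CU$.

Define the averaged pair distribution

$$
\pi_r(a,a')=\frac1{Nt}\int_0^t dt'\sum_k\langle n_a^{(k)}n_{a'}^{(k+r)}\rangle_{t'} .
$$

We average the expectation of (A1) over sites and time. The left-hand side is a time derivative and contributes at most $2/t$. Cauchy–Schwarz and the Lemma bound the average of $O_{sk}$ by $CU\sqrt{2\Delta/\gamma t}$. Thus

$$
|\pi_r(0,a')-\pi_r(s,a')|\le\frac1{\Omega t}+\frac{CU}{\Omega\sqrt{\gamma t}}\le\frac1\tau+\frac C{\sqrt\tau}.
$$

Since $\pi_r(a,a')=\pi_{-r}(a',a)$, the same estimate holds in the second argument. The entries of $\pi_r$ sum to one, so each lies within $C/\sqrt\tau$ of $(p+1)^{-2}$.

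The time average of $x$ equals $\frac12\sum_{r\ne0}|r|^{-\alpha}\sum_{s\ne s'}\pi_r(s,s')$. This proves the second bound in (4).

The lower bound in (5) follows by setting $x=x_{\rm st}/2$ in the first bound of (4). For the upper bound, note that the time average of $x$ up to any $t\le t_{1/2}$ is at most $x_{\rm st}/2$. The second bound of (4) then requires $C/\sqrt\tau\ge x_{\rm st}/2\ge1/18$. ∎

## Appendix B. Formation of the metastable state in a finite gas

We prove Theorem 2. The projected generator used here is the analogue of the dephasing PXP model of Ref. [7].

Let $w=\mathrm{Tr}[(1-\Pi)\rho]$. At fixed $N$, the projector $1-\Pi$ is bounded by a multiple of $X$. By Eq. (3), $w\to0$ uniformly on $[0,t]$ in the stated limit. The Cauchy–Schwarz inequality gives $\|(1-\Pi)\rho\Pi\|_1\le\sqrt w$.

The block $\varrho=\Pi\rho\Pi$ obeys

$$
\dot\varrho=\mathcal L_\Pi\varrho+W,\qquad W=-i\Pi H_1(1-\Pi)\rho\Pi+\text{h.c.},\qquad\|W\|_1\le2\|H_1\|\sqrt w .
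$$

Here $\mathcal L_\Pi$ is the generator (1) on the range of $\Pi$, with Hamiltonian $\Pi H\Pi$. It does not depend on $U$, because $X\Pi=0$.

Suppose that $\mathcal L_\Pi A=zA$ with $A\ne0$. In Hilbert–Schmidt norm,

$$
\mathrm{Re}\,z\;\|A\|_2^2=-\frac\gamma2\sum_{s,k}\big\|[n_s^{(k)},A]\big\|_2^2 .
$$

Thus $\mathrm{Re}\,z\le0$, with equality only if $A$ is diagonal. In that case $\mathcal L_\Pi A=-i[\Pi H_1\Pi,A]$ has zero diagonal, so both $z$ and the commutator vanish. Every configuration in the range of $\Pi$ is connected to the empty one by successive de-excitations, and therefore $A\propto\Pi$.

It follows that $e^{t\mathcal L_\Pi}$ decays exponentially on traceless operators. Apply Duhamel's formula to the traceless operator $Z=\varrho-(1-w)\Pi/\mathrm{Tr}\,\Pi$. It gives

$$
\|Z(t)\|_1\le C'\Big(e^{-\kappa t}+\sup_{[0,t]}\sqrt w\Big),
$$

with $C'$ and $\kappa>0$ independent of $U$ and $t$. Hence

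$$
\|\rho-\Pi/\mathrm{Tr}\,\Pi\|_1\le\|Z\|_1+2\sqrt w+2w\to0 .\qquad∎
$$

## Appendix C. Partial equilibrium and symmetry breaking in large systems

We prove Theorem 3. The idea is that a state with few unlike pairs cannot have much more entropy than $\rho_1$, while by Eq. (3) a state that has gained little entropy has few unlike pairs.

Fix $t$ and its value of $\delta$. Set $\lambda=\ln(1/\delta)$ and $g=4\lceil8\lambda\rceil$. Since $N\ge1/\delta$, we can choose $\delta_0$ so that $\lambda\ge1$ and $g\le N$. The state is translation invariant at all times. Steps 1–3 apply at every time in $[0,t]$, with these fixed values of $\delta$, $\lambda$ and $g$.

**Step 1: excitation patterns.** Let $\omega$ be the random configuration defined by the diagonal of $\rho$. Let $\eta\in\{0,1\}^N$ record which sites are excited. Write $\mathsf H$ for Shannon entropy, and put $h=\mathsf H(\omega|\eta)/N$.

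The entropy $S$ is nondecreasing and is at most the entropy of the diagonal. Hence

$$
N\ln2\le S\le\mathsf H(\eta)+Nh\le N\ln2+Nh .
$$

In particular,

$$
\Delta\le h,\qquad \mathsf H(\eta)\ge N(\ln2-h). \tag{C1}
$$

Shearer's inequality [15] states that if a family of sets covers every site at least $b$ times, their marginal entropies sum to at least $b\,\mathsf H(\eta)$. Apply it to the $N$ translates of a set $B$ of $b$ sites. The relative entropy of the pattern $\eta_B$ with respect to the uniform distribution is then

$$
b\ln2-\mathsf H(\eta_B)\le bh. \tag{C2}
$$

Call a set of $g$ sites *sparse* if at most $g/4$ of them are excited. Under the uniform distribution this has probability at most $e^{-g/8}$, by Hoeffding's inequality. The variational formula for relative entropy, applied to $g/16$ times the indicator of this event, gives

$$
\frac g{16}\,\mathrm{Prob}(\text{sparse})\le gh+\ln\big(1+e^{-g/16}\big).
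$$

Since $g\ge32\lambda$,

$$
\mathrm{Prob}(\text{sparse})\le16h+\delta^2. \tag{C3}
$$

Each unlike pair inside a set $B$ of diameter $\ell$ has weight $|k-m|^{-\alpha}\ge\ell^{-\alpha}$. The expected weight of the unlike pairs containing a given site is $2x$. Therefore

$$
\mathrm{Prob}(B\text{ contains two components})\le b\,\ell^\alpha x. \tag{C4}
$$

**Step 2: entropy of the component labels.** Order the sites along a nearest-neighbor path that visits each site once. Let $M$ be the number of excited sites whose component differs from that of the preceding excited site on the path.

For a pattern $\eta$ with $n\ge1$ excitations, the sum of $e^{-\lambda M}$ over all assignments of components equals $p[1+(p-1)\delta]^{n-1}$. For $n=0$ it equals 1. In both cases it is at most $p\,e^{(p-1)\delta N}$. The Gibbs variational principle, applied for each $\eta$, and $1/N\le\delta$ give

$$
h\le\lambda\langle M\rangle/N+2p\delta. \tag{C5}
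$$

We split the changes of component according to the distance between the two excitations along the path. A change across at most $2g$ steps is an unlike pair at distance at most $2g$. The expected number of these is at most $(2g)^\alpha Nx$.

For the remaining changes, cut $\lfloor N/g\rfloor$ consecutive disjoint segments of $g$ sites from the path. Each gap of more than $2g$ steps contains an empty segment, and different gaps contain different segments. By (C3),

$$
\langle M\rangle/N\le(2g)^\alpha x+(16h+\delta^2)/g .
$$

Insert this in (C5). Because $16\lambda/g\le1/2$, the term in $h$ can be moved to the left, leaving

$$
h\le C\big(\delta+\lambda^{\alpha+1}x\big). \tag{C6}
$$

**Step 3: closing the estimates.** Equations (3) and (C1) give $x\le\delta+\sqrt{p\delta h/2}$. Together with (C6), this yields $h\le C\lambda^{\alpha+1}(\delta+\sqrt{\delta h})$. Solving this quadratic inequality in $\sqrt h$, we find

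$$
\Delta\le h\le C\tilde\delta,\qquad x\le C\delta\lambda^{\alpha+1}. \tag{C7}
$$

The first claim of part (a) now follows from (C4). The second follows from (C2) and Pinsker's inequality.

**Step 4: memory of the component.** Let $B$ consist of the first $g$ sites of the path, so that its diameter is less than $g$. Put $N_1=\sum_{k\in B}n_1^{(k)}$ and $F=f(N_1)$, where $f=1$ on $[0,1]$, $f=0$ on $[g/4,\infty)$, and $f$ is linear in between. Its slope is at most $8/g$ in modulus. Initially $\langle F\rangle_0\le e^{-g/8}\le\delta^4$.

Only the first laser changes $F$:

$$
\mathcal L^\dagger F=\sum_{k\in B}O_k,\qquad O_k=i\Omega[\sigma_{1x}^{(k)},F].
$$

Each $O_k$ is a $(1,k)$-coherence. With $N'=N_1-n_1^{(k)}$,

$$
O_k^2=\Omega^2\big(n_0^{(k)}+n_1^{(k)}\big)\big[f(N'+1)-f(N')\big]^2 .
$$

This vanishes unless $1\le N_1\le g/4$. In that case $B$ is either sparse or contains two components. Equations (C3), (C4) and (C7) therefore give

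$$
\langle O_k^2\rangle\le(8\Omega/g)^2\big(16h+\delta^2+g^{\alpha+1}x\big)\le C\Omega^2\tilde\delta/g^2 .
$$

Apply the Lemma to the $N$ translates of $O_k$, which all have the same expectation value. Using $\Delta\le C\tilde\delta$,

$$
\int_0^t\langle O_k\rangle^2\,dt'\le\frac{C\Omega^2\tilde\delta^2}{\gamma g^2}.
$$

Cauchy–Schwarz in time and a sum over the $g$ sites of $B$ give

$$
\langle F\rangle_t\le\delta^4+C\tilde\delta\,\Omega\sqrt{t/\gamma}.
$$

If a given site of $B$ holds a component $s\ne1$, then either $N_1=0$, in which case $F=1$, or $B$ contains two components. The probability of finding such a component is thus at most $\langle F\rangle_t+g^{\alpha+1}x$. With (C7), this proves (6). ∎

## Appendix D. Absence of coarsening in the limit of strong dissipation

We prove Theorem 4. Let $n$ be the number of atoms of $B$ in level $s$, and let $\chi$ be the indicator that $B$ contains another component. Define

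$$
G=2^{\nu b/2-n}+\chi .
$$

The assumption on $b$ says that $2^{-\nu b/2}\le R_c^{-2\alpha}$. Hence $G\le R_c^{-2\alpha}$ initially, while $G\ge1$ at time $T$. We bound the mean rate of increase of $G$ before $T$, when $\chi=0$, $n\ge1$ and $G<1$.

**Entry of another component.** Every ground-state atom of $B$ lies within distance $\ell$ of an atom in level $s$. Thus $\mathcal V_{s'}^k\ge U/\ell^\alpha$ for $s'\ne s$. These jumps contribute at most $(p-1)\,b\,\ell^{2\alpha}/t_*$.

**Jumps between $|0\rangle$ and $|s\rangle$.** Their contribution is

$$
Q=G\Bigg(\sum_{k\in B\ \text{excited}}c_s^{(k)}-\frac12\sum_{k\in B\ \text{in }|0\rangle}c_s^{(k)}\Bigg).
$$

Suppose first that an excitation of another component lies within distance $\ell$ of $B$. Then $\mathcal V_s^k\ge U/(2\ell)^\alpha$ throughout $B$, so $Q\le b(2\ell)^{2\alpha}/t_*$.

Otherwise, every site $m$ holding another component satisfies $|k'-m|\le2|k-m|$ for all $k,k'\in B$. It follows that $\mathcal V_s^k\le\zeta J+2^\alpha\mathcal V_s^{k'}$. Since $J=R^\alpha\gamma/2$,

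$$
\sqrt{\gamma^2/4+(\mathcal V_s^k)^2}\le\big(2^\alpha+\zeta R^\alpha\big)\sqrt{\gamma^2/4+(\mathcal V_s^{k'})^2}.
$$

The rates $c_s^{(k)}$ in $B$ therefore differ by at most the factor $K$. If $c_{\min}$ is the smallest of them, then

$$
Q\le G\,c_{\min}\Big(Kn-\frac{b-n}2\Big),
$$

which is nonpositive for $n\le\nu b$. For $n>\nu b$ we have $G\le R_c^{-2\alpha}$ and $c_s^{(k)}\le4\Omega^2/\gamma=R_c^{2\alpha}/t_*$, so $Q\le b/t_*$.

**Conclusion.** Jumps outside $B$ do not change $G$. Its total drift before $T$ is therefore at most $p\,b\,(2\ell)^{2\alpha}/t_*$ in every configuration. Dynkin's formula for the stopped process gives

$$
\mathrm{Prob}(T\le t)\le\mathbb E\,G_{\min(t,T)}\le R_c^{-2\alpha}+p\,b\,(2\ell)^{2\alpha}\tau .\qquad∎
$$
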